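\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bull}{_{\bullet}}
\newcommand{\eps}{\varepsilon}
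\newcommand{\MI}[1]{\mathcal{J}(#1)}
\newcommand{\Qlin}{\sim_{\QQ}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Direct summands of multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

This paper determines which ideals, and more generally which modules, occur as direct summands of multiplier ideals. The answer gives a converse to the syzygy theorem of Lazarsfeld and Lee. It also gives new restrictions on multiplier ideals themselves.

Throughout, $X$ is a smooth complex variety of dimension $d\ge 1$, and $(\OO,\frakm)$ is its local ring at a point $x$. The realization problem asks which ideals of $\OO$ have the form $\MI{\frb^c}$. For $d=2$, Lipman--Watanabe \cite{LW} and Favre--Jonsson \cite{FJ} showed that all non-zero integrally closed ideals do, and Tucker \cite{Tu} extended this to log terminal surfaces. In higher dimensions Lazarsfeld and Lee \cite{LL} found an obstruction: if $J$ is a multiplier ideal and $\fra=(h_1,\dots,h_s)\subseteq\frakm$, then the maps on Koszul homology
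\begin{equation}\label{LL.eqn}
H_p\big(K\bull(h)\otimes\fra^{s-p}J\big)\lra H_p\big(K\bull(h)\otimes J\big)
\end{equation}
are zero. This prevents the minimal syzygies of $J$ from vanishing to high order. (See \cite{LLS} for singular $X$.) They also report that, by an argument of Lee, the ideal of a suitable number of general lines through $0\in\CC^3$ is not a multiplier ideal, although it obeys their bounds on syzygies. One is led to ask what else can be said about the homological algebra of a multiplier ideal, and what the vanishing of \eqref{LL.eqn} characterizes.

That vanishing passes to direct summands, and it continues to hold for multiplier ideals involving extra variables. So we say that a finitely generated torsion-free $\OO$-module is \textit{stably realizable} if, for some $n\ge 0$, it is a direct summand over $\OO$ of a multiplier ideal
\[ \MI{\frb^c}\ \subseteq\ \OO[y_1,\dots,y_n]. \]
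Here $n$, $\frb$ and $c$ are unrestricted. Our first result is a finite test for this property, involving only the given ideal.

\begin{theoremalpha}\label{ThmA}
Let $J=(f_1,\dots,f_r)\subseteq\OO$ be a non-zero ideal, with free resolution $R\bull$. Then $J$ is stably realizable if and only if there is a map of complexes
\[
\begin{CD}
\cdots @>>> \Lambda^3\OO^r @>>> \Lambda^2\OO^r @>>> \OO^r @>{f}>> J\\
@. @VV{\alpha_2}V @VV{\alpha_1}V @VV{\alpha_0}V @|\\
\cdots @>>> R_2 @>{u_2}>> R_1 @>{u_1}>> R_0 @>{u_0}>> J
\end{CD}
\]
from the Koszul complex on the $f_i$, such that for every $p\ge1$ the entries of the matrix $\alpha_p$ lie in $\MI{J^p}$.
\end{theoremalpha}

Theorem \ref{ThmA} comes from a statement about modules, which is our main result. Given a torsion-free coherent sheaf $M$ on $X$, choose a \textit{flattening}: a projective birational morphism $\mu:Y\to X$, with $Y$ smooth, such that $M_Y=\mu^*M/(\text{torsion})$ is locally free. By the projection formula, the complex $M^\sharp=\RR\mu_*M_Y$ does not depend on $\mu$. Its zeroth cohomology is the integral closure of $M$, and there is a natural morphism
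\[ \iota: M\lra M^\sharp. \]
We call $M$ \textit{split} if $\iota$ has a left inverse in the derived category. For an $\OO$-module one extends to a neighborhood of $x$ and takes stalks. Finally, for $\fra=(h_1,\dots,h_s)$ let
\[ S\bull(h;M)\ \subseteq\ K\bull(h)\otimes M \]
be the subcomplex with terms $S_p=\Lambda^p\OO^s\otimes\fra^{s-p}M$.

\begin{theoremalpha}\label{ThmB}
For a finitely generated torsion-free $\OO$-module $M\ne0$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is stably realizable.
\item[(ii)] $M$ is a direct summand of $(\varphi_*\omega_W)_x$, for some projective surjection $\varphi$ from a smooth variety $W$ onto a neighborhood of $x$.
\item[(iii)] $M$ is split.
\item[(iv)] For all $s\ge 1$ and all non-zero $h_1,\dots,h_s\in\frakm$, the inclusion $S\bull(h;M)\to K\bull(h)\otimes M$ is zero in the derived category.
\end{itemize}
Allowing higher direct images $R^i\varphi_*\omega_W$ in \textnormal{(ii)} gives the same modules.
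\end{theoremalpha}

\noi The vanishing of \eqref{LL.eqn} says exactly that the inclusion in (iv) is zero on homology. Thus the condition of Lazarsfeld and Lee, read in the derived category, is both necessary and sufficient for stable realizability. The equivalence of (ii) and (iii) describes, locally and up to summands, the sheaves that appear in Koll\'ar's theorems \cite{Ko1}, \cite{Ko2}.

Summands cannot be avoided here, and we do not characterize the multiplier ideals of $\OO$ itself. Indeed Lee's ideals are stably realizable (Example \ref{lines.ex}), which explains why syzygies fail to detect them. So is the ideal of any subscheme with Du Bois singularities (Example \ref{DB.ex}).

Splitting has consequences of a different kind from those in \cite{LL}. Recall that the analytic spread $\ell(J)$ is at most the number of generators of $J$.

\begin{corollaryalpha}\label{CorC}
Let $J\subseteq\frakm$ be a multiplier ideal, or any non-zero stably realizable ideal, and put $\ell=\ell(J)$.
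\begin{itemize}
\item[(a)] One has $\pd(\OO/J)\le\ell$.
\item[(b)] The syzygy modules of $J$ are stably realizable, and in the minimal resolution $\rank(u_p)\ge\pd(\OO/J)-p$ for all $p\ge1$.
\item[(c)] Suppose that $J$ is the germ at the origin of an ideal $I\subseteq S=\CC[x_1,\dots,x_d]$ generated by forms of degrees $d_1\ge\dots\ge d_r$. Then
\[ \reg(S/I)\ \le\ (d_1-1)+\dots+(d_\ell-1). \]
\end{itemize}
\end{corollaryalpha}

\noi By contrast, ideals with three generators can have any projective dimension \cite{Br}, and the bounds that answer Stillman's question \cite{AH} necessarily involve the degrees of the generators. Statement (a) fails even for radical ideals (Example \ref{radical.ex}). Inequalities like (a) and (c) were known under assumptions on the singularities of the zero scheme: see \cite{MSS} for the first, and \cite{BEL}, \cite{CU} for the second.

The construction behind Theorem \ref{ThmB} also works on projective space. There it gives a converse to the Kodaira vanishing theorem.

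\begin{theoremalpha}\label{ThmD}
A torsion-free coherent sheaf $\FF\neq 0$ on $\PP^d$ is a direct summand of $\varphi_*(\omega_W\otimes L)$, for some smooth projective variety $W$, surjection $\varphi:W\to\PP^d$ and ample line bundle $L$, if and only if $\FF$ is split and
\[ H^i\big(\PP^d,\FF(k)\big)=0\quad\text{for all } i>0,\ k\ge0. \]
In particular, for a vector bundle this vanishing alone is necessary and sufficient.
\end{theoremalpha}

Splitting in the derived category was used by Kov\'acs \cite{Kov} and Bhatt \cite{Bh} to characterize rational singularities. McDonald \cite{McD} proved that a normal variety is of klt type exactly when its structure sheaf is locally a summand of $\varphi_*\omega_W$ for a regular alteration $\varphi$. These results concern the structure sheaf of a singular variety, whereas ours concern arbitrary torsion-free sheaves on a smooth one. Our proof that (iii) implies (iv) is the argument of Ma, McDonald, R.G. and Schwede \cite{MMRS} for the Brian\c{c}on--Skoda theorem, applied to a module; it is in turn a derived form of the argument in \cite{LL}.

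The main work is to produce a variety $W$ from a splitting. We encode a free resolution of $M$ in a family of unipotent vector bundles on an abelian variety $A$. The splitting, combined with Serre vanishing, then lifts $M$ into a direct image from a complete intersection in $Y\times A$. A projective bundle and a cyclic cover remove the coefficients. The proofs occupy \S 1, and \S 2 contains examples.

\section{Proofs}

Varieties are irreducible and quasi-projective, and $\PP(\EE)$ parametrizes one-dimensional quotients. We refer to \cite[Chapter 9]{PAG} for multiplier ideals. In particular we use \textit{local vanishing}: if $\nu:V\to T$ is a log resolution of an ideal $\frb$ on a smooth variety, with $\frb\cdot\OO_V=\OO_V(-G)$, then
\[ \RR\nu_*\OO_V\big(K_{V/T}-\lfloor cG\rfloor\big)=\MI{\frb^c}. \]
A \textit{fractional boundary} is a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1)$. In local arguments we often suppress the passage to stalks at $x$.

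\begin{lemma}\label{split.lem}
Let $\mu:Y\to X$ be a flattening of $M$, and let $\NN$ be a torsion-free quasi-coherent sheaf on $Y$ with $R^i\mu_*\NN=0$ for $i>0$. If $M$ is a direct summand of $\mu_*\NN$, then $M$ is split. The same holds for stalks at $x$.
\end{lemma}

\begin{proof}
The inclusion of $M$ is adjoint to a map $\mu^*M\to\NN$, which factors through $M_Y$. So the identity of $M$ factors as
\[ M\overset{\iota}{\lra} M^\sharp\lra\RR\mu_*\NN=\mu_*\NN\lra M. \]
For stalks, argue in the same way after base change to $\operatorname{Spec}\OO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}, first part]
(i) $\Rightarrow$ (iii). Extend $\frb$ to an ideal on $X\times\CC^n$, and choose a log resolution $V$ that factors through a morphism $\nu:V\to Y\times\CC^n$. Let $\NN$ be the direct image on $Y$ of the line bundle $\OO_V(K_{V/X\times\CC^n}-\lfloor cG\rfloor)$. By local vanishing and the projection formula, this line bundle has no higher direct images on $Y\times\CC^n$ or on $X\times\CC^n$. The projections to $Y$ and $X$ are affine, so $\RR\mu_*\NN$ is $\MI{\frb^c}$, viewed as an $\OO_X$-module. Now apply Lemma \ref{split.lem}.

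(ii) $\Rightarrow$ (iii). Suppose more generally that $M$ is a summand of $R^i\varphi_*\omega_W$. This sheaf is unchanged when $W$ is replaced by a higher smooth model, so we may assume that $\varphi=\mu\circ\varphi'$ with $\varphi':W\to Y$. By Koll\'ar's theorems (\cite[Theorem 2.1]{Ko1}, \cite[Theorem 3.4]{Ko2}, applied to compactifications), the sheaves $R^j\varphi'_*\omega_W$ are torsion-free and have no higher direct images under the birational map $\mu$. Hence Lemma \ref{split.lem} applies to $\NN=R^i\varphi'_*\omega_W$.

(iii) $\Rightarrow$ (iv). Choose the flattening so that $\fra\cdot\OO_Y=\OO_Y(-G)$ is invertible. The $h_i$ generate this line bundle, so the subcomplex $\Sigma\bull\subseteq K\bull(h)\otimes M_Y$ with terms
\[ \Sigma_p=\Lambda^p\OO_Y^s\otimes M_Y\big(-(s-p)G\big) \]
is exact. The composition
\[ S\bull(h;M)\lra K\bull(h)\otimes M\overset{1\otimes\iota}{\lra}K\bull(h)\otimes M^\sharp \]
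factors through $\RR\mu_*\Sigma\bull=0$. Since $1\otimes\iota$ has a left inverse, the first arrow is zero.

(iv) $\Rightarrow$ (iii). Write a flattening $\mu$ as the blow-up of an ideal $\fra$. We may assume that $\fra\subseteq\frakm$, since otherwise $M$ is free. The sheaf on $Y$ associated to the graded module $\bigoplus\fra^kM$ is $M_Y$. Therefore, after replacing $\fra$ by a power, Serre's theorems give
\[ \fra^kM\ \cong\ \RR\mu_*M_Y(-kG)\quad\text{for all }k\ge1. \]
Let $h_1,\dots,h_s$ generate $\fra$. Separating off the terms of degree $s$ gives a morphism of triangles
\[
\begin{CD}
S_{<s} @>>> S\bull @>{\kappa}>> M[s] @>{\partial}>> S_{<s}[1]\\
@VV{\cong}V @VVV @VV{\iota[s]}V @VV{\cong}V\\
\RR\mu_*\Sigma_{<s} @>>> 0 @>>> M^\sharp[s] @>{\cong}>> \RR\mu_*\Sigma_{<s}[1].
\end{CD}
\]
The projection $\kappa$ factors through $K\bull(h)\otimes M$, so it is zero by (iv). Hence $\partial$ has a left inverse, and so does $\iota$.
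\end{proof}

It remains to realize a split module. The first ingredient is a relative form of Mukai's correspondence \cite{Muk} between unipotent bundles on an abelian variety and modules of finite length on its dual. Let
\[ R\bull:\qquad 0\lra R_g\overset{u_g}{\lra}\cdots\overset{u_1}{\lra}R_0\lra0\qquad(g\ge1) \]
be any complex of vector bundles on a variety $Y$. Put $\GG=\bigoplus R_i$, and regard $u_i$ as the endomorphism of $\GG$ that vanishes on the summands other than $R_i$.

\begin{lemma}\label{abelian.lem}
Let $A$ be an abelian variety of dimension $g$, and let $q:Y\times A\to Y$ be the projection. There is a vector bundle $\EE$ on $Y\times A$ with the following properties.
\begin{itemize}
\item[(a)] $R\bull$ is a direct summand of $\RR q_*\EE[g]$.
\item[(b)] If $\GG\bull$ is a filtration of $\GG$ by subbundles with $u_i(\GG_j)\subseteq\GG_{j-1}$ for all $i$ and $j$, then $\EE$ has a filtration with successive quotients $q^*(\GG_j/\GG_{j-1})$.
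\end{itemize}
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_g$ be local coordinates at the origin of the dual abelian variety $\widehat A$. All the products $u_iu_j$ vanish. So letting $t_i$ act by $u_i$ makes $\GG$ a coherent sheaf on $Y\times\widehat A$, supported on $Y\times\{0\}$. Pull it back to $Y\times A\times\widehat A$, tensor with the normalized Poincar\'e bundle $\mathcal P$, and let $\EE$ be the direct image on $Y\times A$. On sheaves supported on $Y\times\{0\}$ this operation is exact, and on sheaves killed by the $t_i$ it is $q^*$. This proves (b). The filtration by the subbundles $R_0\oplus\dots\oplus R_j$ shows that $\EE$ is locally free.

The derived direct image of $\mathcal P$ on $\widehat A$ is the residue field of the origin, placed in degree $g$ \cite[\S 13]{Mum}. By the projection formula, $\RR q_*\EE[g]$ is therefore the Koszul complex
\[ K\bull(t_1,\dots,t_g;\GG)\ =\ \bigoplus_{j}\ \bigoplus_{I\subseteq\{1,\dots,g\}}R_j\cdot e_I. \]
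Its differential maps $R_je_I$ to $R_{j-1}e_{I\setminus\{j\}}$ by $\pm u_j$ if $j\in I$, and it kills $R_je_I$ otherwise. Hence the terms with $I=\{1,\dots,j\}$ form a subcomplex, and so do the remaining terms. The first of these subcomplexes is isomorphic to $R\bull$.
\end{proof}

We treat the local and the projective problems together. In the next statement $(X,H)$ is one of the following:
\begin{itemize}
\item $X$ is affine, $\omega_X$ is trivial, and $H=0$;
\item $X=\PP^d$ and $H$ is a hyperplane.
\end{itemize}
In the first case ``nef'' means nef over $X$.

\begin{proposition}\label{main.prop}
Let $M\ne0$ be a split sheaf on $X$ that has a finite resolution by finite direct sums of line bundles $\omega_X(aH)$ with $a\ge1$. Then there exist a smooth variety $P$, a projective surjection $\psi:P\to X$, and a divisor $N$ on $P$, such that $M$ is a direct summand of $\psi_*\omega_P(N)$ and
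\[ N\ \Qlin\ \Delta+L, \]
where $\Delta$ is a fractional boundary and $L$ is an ample $\QQ$-divisor. One can arrange that $\psi$ factors through a generically finite surjection $P\to X\times\PP^n$ for some $n\ge 0$.
\end{proposition}

\begin{proof}
Write the resolution as $\omega_X\otimes R\bull$, of length $g\ge1$, adding a zero term if necessary. In the affine case take every $a$ equal to $1$. Fix a flattening $\mu:Y\to X$, and let $\EE$ be the bundle on $T=Y\times A$ that Lemma \ref{abelian.lem} attaches to $\mu^*R\bull$.

List the summands $\OO_X(aH)$ of $\bigoplus R_i$ in order of decreasing $a$, and for equal $a$ in order of increasing $i$. The differentials send each summand into the sum of the earlier ones. So $\EE$ has a flag of subbundles $0=\EE_0\subset\dots\subset\EE_e=\EE$ with
\begin{equation}\label{flag.eqn}
\EE_j/\EE_{j-1}=\OO(a_jH),\qquad a_1\ge\dots\ge a_e\ge1.
\end{equation}
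Here and below we omit pullbacks of divisors from the notation.

\smallskip
\noi\textit{Step 1. There is a smooth subvariety $Z\subseteq T$, with $\gamma:Z\to X$ projective, surjective and generically finite, such that $M$ is a summand of $\gamma_*(\omega_Z\otimes\EE)$.}

Let $\rho:\RR\mu_*M_Y\to M$ be a left inverse of $\iota$. By Grothendieck duality it corresponds to a morphism
\[ \sigma:M_Y\lra\mu^!M=\omega_Y\otimes\mu^*R\bull, \]
and $\rho$ is the composition of $\RR\mu_*\sigma$ with the trace $\RR\mu_*\mu^!M\to M$. Since $\omega_T=q^*\omega_Y$, Lemma \ref{abelian.lem}(a) makes $\mu^!M$ a summand of $\RR q_*(\omega_T\otimes\EE)[g]$. Let
\[ \sigma':M_Y\lra\RR q_*(\omega_T\otimes\EE)[g] \]
be $\sigma$ followed by the inclusion of this summand.

By Serre vanishing there is a very ample divisor $B$ on $T$ such that
\begin{equation}\label{Serre.eqn}
H^i\big(T,\,q^*M_Y^\vee\otimes\EE\otimes\omega_T(kB)\big)=0\quad\text{for all }i\ge 1,\ k\ge1.
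\end{equation}
Let $Z$ be the intersection of $g$ general members of a very ample linear system in $|B|$. By Bertini's theorems it is smooth and irreducible of dimension $d$. It meets every fibre of $q$, so $\gamma$ is surjective and generically finite. The Koszul resolution
\[ 0\to\omega_T\to\omega_T(B)^{\oplus g}\to\cdots\to\omega_T(gB)\to\omega_Z\to0 \]
gives a triangle
\[ C^\bullet\lra\omega_Z\lra\omega_T[g]\lra C^\bullet[1], \]
where $C^\bullet$ lies in degrees $\le0$ and its terms are sums of bundles $\omega_T(kB)$ with $k\ge1$. As $M_Y$ is locally free, \eqref{Serre.eqn} shows that
\[ \Hom\big(M_Y,\RR q_*(C^\bullet\otimes\EE)[1]\big)=\mathbf H^1\big(T,\,q^*M_Y^\vee\otimes\EE\otimes C^\bullet\big)=0. \]
Thus $\sigma'$ lifts to $\RR q_*(\omega_Z\otimes\EE)$. Projecting back to the summand $\mu^!M$, we find that $\sigma$ factors as
\[ M_Y\lra\RR q_*(\omega_Z\otimes\EE)\lra\mu^!M. \]
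Therefore $\mathrm{id}_M=\rho\circ\iota$ factors through $\RR\gamma_*(\omega_Z\otimes\EE)$. Taking zeroth cohomology sheaves completes Step 1.

\smallskip
\noi\textit{Step 2. Passage to a line bundle.}

From now on we restrict $\EE$ and its flag to $Z$. Let $\pi:P=\PP(\EE)\to Z$, with tautological divisor $\xi$, and put
\[ N=\xi+\sum_{j=1}^e(\xi-a_jH). \]
The sum is $-K_{P/Z}$, so $\pi_*\omega_P(N)=\omega_Z\otimes\EE$. We claim that there is an effective $\QQ$-divisor $\Delta$ such that $\MI{\Delta}=\OO_P$ and $N-\Delta$ is ample.

On $Z$ we can write $H\Qlin D+E$, with $D$ an ample and $E$ an effective $\QQ$-divisor. In the projective case this holds because $H$ is big on $Z$. In the affine case it holds because $\gamma$ is generically finite, so that every line bundle on $Z$ has a non-zero section. Choose rational numbers $s,t\in(0,1)$ and $\delta>0$, in that order, so that
\begin{equation}\label{const.eqn}
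\MI{Z,sE}=\OO_Z,\qquad(1-t)\sum(a_j-1)\le1-s,\qquad e\delta<s.
\end{equation}

By \eqref{flag.eqn}, $\EE_j(-a_jH)$ is an iterated extension of nef line bundles, and so it is nef. Hence for large and divisible $m$ the bundles
\[ \operatorname{Sym}^m(\EE_j)\otimes\OO_Z(-ma_jH+m\delta D) \]
are globally generated. Their sections define linear systems in $|m(\xi-a_jH+\delta D)|$ with base ideals $I_j^m$, where $I_j$ is the image of $\pi^*\EE_j(-\xi)\to\OO_P$. Let $m\Delta_j$ be a general member of the $j^{\text{th}}$ system, and set
\[ \Delta=t(\Delta_1+\dots+\Delta_e)+sE. \]

On a log resolution of $E$ and the $I_j$, the moving parts of the $m\Delta_j$ are smooth and transverse to everything else, and they occur in $\Delta$ with coefficient $t/m<1$. Therefore $\MI{\Delta}=\MI{I_1^t\cdots I_e^t\cdot sE}$. Locally on $Z$, choose a basis $z_1,\dots,z_e$ of $\EE$ adapted to the flag. Then $P=Z\times\PP^{e-1}$, and $I_j$ contains the ideal of the coordinate hyperplane $\{z_j=0\}$. So
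\[ \MI{\Delta}\ \supseteq\ \mathcal J\big(t\cdot\{z_1\cdots z_e=0\}+sE\big)\ =\ \OO_P, \]
the last equality because $t<1$ and $\MI{Z,sE}=\OO_Z$. On the other hand,
\begin{multline*}
N-\Delta\ \Qlin\ \big(1+(1-t)e\big)(\xi-H)\\
+\Big(1-s-(1-t)\sum(a_j-1)\Big)H+(s-te\delta)D.
\end{multline*}
The divisor $\xi-H$ is $\pi$-ample, and it is nef by \eqref{flag.eqn}. Adding to it any positive multiple of $D$ therefore gives an ample class. In view of \eqref{const.eqn}, it follows that $L=N-\Delta$ is ample, as claimed.

\smallskip
\noi\textit{Step 3. A birational modification.}

Let $\nu:P'\to P$ be a log resolution of $\Delta$ on which a transcendence basis of $\CC(P)$ over $\CC(X)$ defines a morphism to $\PP^n$. Put $N'=\nu^*N-\lfloor\nu^*\Delta\rfloor$. Then
\[ \nu_*\omega_{P'}(N')=\omega_P(N)\otimes\MI{\Delta}=\omega_P(N). \]
Choose an effective exceptional divisor $F$ such that $-F$ is $\nu$-ample. For small rational $\eps>0$,
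\[ N'\ \Qlin\ \big(\{\nu^*\Delta\}+\eps F\big)+\big(\nu^*L-\eps F\big) \]
is the sum of a fractional boundary and an ample $\QQ$-divisor. So $(P',N')$ has all the required properties.
\end{proof}

We also need a standard fact about cyclic covers.

\begin{lemma}\label{cover.lem}
Let $N$ be a divisor on a smooth variety $V$, and suppose that $N\Qlin\Delta$ for a fractional boundary $\Delta$. Then there is a projective, generically finite surjection $\tau:W\to V$, with $W$ a smooth variety, such that $\omega_V(N)$ is a summand of $\tau_*\omega_W$.
\end{lemma}

\begin{proof}
Let $m\ge 1$ be least such that $m\Delta$ is integral and linearly equivalent to $mN$. If $m=1$ then $\Delta=0$, and we take $W=V$. Otherwise let $W'\to V$ be the normalized $m$-fold cyclic cover defined by $m\Delta\in|mN|$, which is irreducible by the minimality of $m$. It has rational singularities, and $\OO_V(-N+\lfloor\Delta\rfloor)=\OO_V(-N)$ is a summand of the direct image of $\OO_{W'}$ \cite[\S 3]{EV}. By duality we can take for $W$ any resolution of $W'$.
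\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}, second part]
Let $M$ be split. A left inverse of $\iota$ and a finite free resolution both extend to a neighborhood of $x$. So after shrinking $X$ we can apply the affine case of Proposition \ref{main.prop}, whose notation we keep.

(iii) $\Rightarrow$ (ii). Representing $L$ by a small multiple of a general very ample divisor, we see that $N$ is $\QQ$-linearly equivalent to a fractional boundary. Now apply Lemma \ref{cover.lem}.

(iii) $\Rightarrow$ (i). Let $B$ be the pullback to $P$ of a hyperplane class of $\PP^n$. Let $\lambda:V\to P$ be the total space of $\OO_P(-B)$, with zero section $P_0$. Then $V$ is projective, surjective and generically finite over $U=X\times\CC^{n+1}$, and
\[ P_0\sim-\lambda^*B,\qquad\omega_V(P_0)=\lambda^*\omega_P. \]
For small rational $\eps>0$ the class $L-\eps B$ is ample, so $N-\eps B\Qlin\Delta'$ for a fractional boundary $\Delta'$. Hence
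\[ \lambda^*N+P_0\ \Qlin\ \lambda^*\Delta'+(1-\eps)P_0, \]
which is again a fractional boundary. Lemma \ref{cover.lem} gives $W\to V$ such that $H^0(W,\omega_W)$ contains
\[ H^0\big(V,\lambda^*\omega_P(N)\big)=\bigoplus_{k\ge0}H^0\big(P,\omega_P(N+kB)\big) \]
as a summand. Looking at $k=0$, we see that $H^0(X,M)$ is a $\CC[X]$-module summand of $H^0(W,\omega_W)$.

Choose a regular function on $W$ that generates the finite extension $\CC(W)/\CC(U)$. Its minimal polynomial $F\in\CC[U][z]$ is monic, and $W$ is a resolution of the hypersurface $D=\{F=0\}\subseteq U\times\CC$. As the canonical bundle of $U\times\CC$ is trivial, the adjoint ideal of $D$ satisfies
\[ \adj(D)/(F)\ \cong\ H^0(W,\omega_W) \]
by \cite[Proposition 9.3.48]{PAG}. Taking remainders on division by $F$ gives a $\CC[U]$-linear section of $\adj(D)\to\adj(D)/(F)$. So $H^0(X,M)$ is a $\CC[X]$-module summand of $\adj(D)$. Finally, the adjoint ideal of a reduced divisor on a smooth variety is a multiplier ideal \cite[Proposition 2.5]{LL}. Localizing at $x$ gives (i).
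\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Theorem \ref{ThmB} we must show that $\alpha$ exists if and only if $J$ is split. Let $\mu:Y\to X$ be a log resolution of $J$, so that $J_Y=J\cdot\OO_Y=\OO_Y(-G)$. By duality,
\[ \RR\Hom(J^\sharp,\OO)=\RR\mu_*\OO_Y(K_{Y/X}+G). \]
Wedge product with $f=(f_1,\dots,f_r)$ defines an exact complex
\[ 0\to\OO_Y(G)\to\OO_Y^r\to\Lambda^2\OO_Y^r\otimes\OO_Y(-G)\to\Lambda^3\OO_Y^r\otimes\OO_Y(-2G)\to\cdots. \]
Twist by $K_{Y/X}$ and apply local vanishing. This shows that $\RR\Hom(J^\sharp,\OO)$ is represented by the complex $\mathcal A^\bullet$ with differential $f\wedge{}$ and terms
\[ \mathcal A^p=\Lambda^{p+1}\OO^r\otimes\MI{J^p}\qquad(p\ge0), \]
where $\MI{J^0}=\OO$.

All free resolutions of $J$ are homotopy equivalent, so we may take $R\bull$ to be minimal. Then $\RR\Hom(J,\OO)$ is the bounded free complex $R\bull^\vee$, and morphisms $\rho:J^\sharp\to J$ correspond by duality to homotopy classes of chain maps
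\[ \beta:R\bull^\vee\lra\mathcal A^\bullet. \]
Since $J$ is torsion-free, $\rho\circ\iota$ is the identity if and only if it is so over the fraction field of $\OO$. Over that field the cohomology of $R\bull^\vee$ is the line spanned by $u_0\in R_0^\vee$, the cohomology of $\mathcal A^\bullet$ is the line spanned by $f\in\mathcal A^0$, and the dual of $\iota$ sends $f$ to $u_0$. Hence $J$ is split if and only if there is a chain map $\beta$ with $\beta^0(u_0)=f$. The transposes of such maps $\beta$ are exactly the maps $\alpha$ in the statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
(a). Let $M$ be a split $\OO$-module of rank $e>0$. Write $\mathcal R$ for its symmetric algebra modulo torsion, and $\ell(M)=\dim\mathcal R/\frakm\mathcal R$. We prove that
\begin{equation}\label{pd.eqn}
\pd M\ \le\ \ell(M)-e.
\end{equation}
For $M=J$ this is (a). Put $Q=\PP(M_Y)$. The map $Q\to X$ is the composition of a birational morphism $\nu:Q\to\operatorname{Proj}\mathcal R$, under which $\OO(1)$ pulls back to $\OO_Q(1)$, and the projection $b:\operatorname{Proj}\mathcal R\to X$. The derived direct image of $\OO_Q(1)$ on $X$ is $M^\sharp$. So duality and Grauert--Riemenschneider vanishing give
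\[ \Ext^i(M^\sharp,\OO)\ \cong\ R^{\,i+e-1}b_*\big(\nu_*\omega_Q\otimes\OO(-1)\big). \]
The fibre of $b$ over $x$ has dimension $\ell(M)-1$, so this module vanishes for $i>\ell(M)-e$. It contains $\Ext^i(M,\OO)$ as a summand, and \eqref{pd.eqn} follows.

(b). Let $0\to M'\to F\to M\to0$ be exact, with $F$ free of finite rank and $M$ split by $\rho$. Choose $Y$ to flatten both $M$ and $M'$, and let $\mathcal K$ be the kernel of $\mu^*F\to M_Y$. The pair $(\mathrm{id}_F,\rho)$ extends to a morphism from the triangle $\RR\mu_*\mathcal K\to F\to M^\sharp$ to the triangle $M'\to F\to M$. The resulting composition
\[ M'\lra(M')^\sharp\lra\RR\mu_*\mathcal K\lra M' \]
commutes with the inclusion in $F$, so it is the identity. Thus $M'$ is split, and by induction so are all the syzygy modules of $J$.

Now apply \eqref{pd.eqn} to $M=\operatorname{Im}(u_{p-1})$, which we may assume to be non-zero. It has projective dimension $\pd(\OO/J)-p$, while
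\[ \ell(M)-\rank M\ \le\ \rank R_{p-1}-\rank M\ =\ \rank(u_p). \]

(c). Let $R\bull$ be the minimal graded resolution of $I$, and take the $f_i$ to be the given forms. The ideals $\MI{I^p}$ are homogeneous. Start with a map $\alpha$ as in Theorem \ref{ThmA}, clear denominators using a polynomial with constant term $1$, and take the homogeneous component of degree zero. This produces a graded map $\alpha$ over $S$ with the same properties. Its transpose $\beta$ has a left inverse in the derived category after localizing at the origin, so it is injective on cohomology. Therefore $\Ext^p_S(I,S)$ is a graded subquotient of $\Lambda^{p+1}\big(\bigoplus S(d_i)\big)$, and it vanishes in degrees less than $-(d_1+\dots+d_{p+1})$. It is zero for $p\ge\ell$ by (a). By local duality,
\[ \reg(I)\ \le\ \max_{0\le p<\ell}\,(d_1+\dots+d_{p+1}-p)\ =\ 1+\sum_{i=1}^{\ell}(d_i-1).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
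Suppose that $\FF$ is a summand of $\varphi_*(\omega_W\otimes L)$. After a birational modification, $W$ maps to a flattening $Y$ of $\FF$, and $L$ is nef and big. By Kawamata--Viehweg vanishing, $\omega_W\otimes L$ has no higher direct images on $Y$ or on $\PP^d$, and $\omega_W\otimes L\otimes\varphi^*\OO(k)$ has no higher cohomology for $k\ge0$. This gives the stated vanishing, and $\FF$ is split by Lemma \ref{split.lem}.

Conversely, assume that $\FF$ is split and satisfies the vanishing. The exact sequence
\[ 0\to\Omega^p(p)\to\Lambda^p\CC^{d+1}\otimes\OO\to\Lambda^{p-1}\CC^{d+1}\otimes\OO(1)\to\cdots\to\OO(p)\to0 \]
shows that $H^i(\FF\otimes\Omega^p(p))=0$ for $i>p$. By Beilinson's theorem \cite{Bei}, $\FF$ is quasi-isomorphic to a complex whose term in degree $j$ is
\[ \bigoplus_{p=0}^dH^{j+p}\big(\FF\otimes\Omega^p(p)\big)\otimes\OO(-p). \]
These terms vanish for $j>0$. So $\FF$ has a finite resolution by sums of the bundles $\OO(-p)=\omega_{\PP^d}(d+1-p)$ with $p\le d$, and Proposition \ref{main.prop} applies.

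In its notation, $N-\Delta$ is an ample $\QQ$-divisor with round-up $N$, and its fractional part has simple normal crossing support. By Kawamata's covering theorem \cite[Theorem 1-1-1]{KMM}, there is a finite Galois cover $\tau:W\to P$, with $W$ smooth, such that $\tau^*(N-\Delta)$ is integral and $\omega_P(N)$ is the invariant part of $\tau_*\omega_W\big(\tau^*(N-\Delta)\big)$. The divisor $\tau^*(N-\Delta)$ is ample, and we take $\varphi=\psi\circ\tau$.
\end{proof}

\section{Examples and Complements}

Most of our examples of stably realizable modules come from one observation. Suppose that
\begin{equation}\label{acyclic.eqn}
M\ \cong\ \RR\mu_*\mathcal V
\end{equation}
for a vector bundle $\mathcal V$ on a smooth variety $Y$, with $\mu:Y\to X$ projective and birational. Pulling $\mathcal V$ back to a flattening and applying Lemma \ref{split.lem}, we see that $M$ is split. No positivity of $\mathcal V$ is required.

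\begin{example}\textbf{(Modules on a surface).}
A split module is integrally closed, because it is a summand of the torsion-free module $\mu_*M_Y$ of the same rank. When $d=2$ the converse holds. Indeed $M_Y$ is globally generated and the fibres of $\mu$ have dimension at most one, so $R^1\mu_*M_Y=0$ and \eqref{acyclic.eqn} holds with $\mathcal V=M_Y$. Thus on a surface the stably realizable modules are exactly the integrally closed ones. This is an analogue in every rank of the theorem of \cite{LW} and \cite{FJ}. \qed
\end{example}

\begin{example}\textbf{(Du Bois subschemes).}\label{DB.ex}
Let $Z\subsetneq X$ be a reduced closed subscheme. Let $\mu$ be a log resolution that is an isomorphism away from $Z$, and let $E$ be the reduced preimage of $Z$. Schwede \cite{Sch} proved that $Z$ is Du Bois if and only if $\OO_Z\to\RR\mu_*\OO_E$ is an isomorphism. In that case $\mathcal I_Z=\RR\mu_*\OO_Y(-E)$, so the germs of $\mathcal I_Z$ are stably realizable. In particular the maps \eqref{LL.eqn} vanish for them, and they obey the bounds on syzygies that are deduced from this in \cite{LL}. \qed
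\end{example}

For many graded modules one does not need the derived category in Theorem \ref{ThmB}(iv): the conclusion of \cite[Corollary C]{LL} is already sufficient.

\begin{proposition}\label{graded.prop}
Let $d\ge2$, and let $M$ be a finitely generated torsion-free graded module over $S=\CC[x_1,\dots,x_d]$, generated in degree $0$. Assume that the associated sheaf $\FF$ on $\PP^{d-1}$ is locally free, or is a twist of the ideal sheaf of a smooth subscheme. The following are equivalent.
\begin{itemize}
\item[(a)] $M$ is stably realizable at the origin.
\item[(b)] The maps $\Tor_p(\frakm^{d-p}M,\CC)\to\Tor_p(M,\CC)$ vanish for $0\le p\le d$.
\item[(c)] $\Tor_p(M,\CC)_j=0$ for all $p$ and all $j\ge d$.
\end{itemize}
\end{proposition}

\begin{proof}
Theorem \ref{ThmB}(iv), with $h_i=x_i$, shows that (a) implies (b). A Koszul $p$-cycle of degree $j\ge d$ has coefficients in $M_{j-p}\subseteq\frakm^{d-p}M$, so (b) implies (c).

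Assume (c). Then $M$ is resolved by sums of modules $S(-j)$ with $0\le j<d$. The natural map
\begin{equation}\label{graded.eqn}
M\lra\bigoplus_{k\ge0}\RR\Gamma\big(\PP^{d-1},\FF(k)\big)
\end{equation}
is an isomorphism, since this is so for each of these $S(-j)$. Moreover $\FF=\RR\nu_*\mathcal W$ for a vector bundle $\mathcal W$, where $\nu$ is the identity of $\PP^{d-1}$ or the blow-up of the smooth subscheme. The total space $Y$ of $\nu^*\OO(-1)$ is projective and birational over $\CC^d$. By \eqref{graded.eqn}, the pullback of $\mathcal W$ to $Y$ satisfies \eqref{acyclic.eqn}.
\end{proof}

\begin{example}\textbf{(General lines in $\CC^3$).}\label{lines.ex}
Let $J$ be the homogeneous ideal of a finite set $\Gamma$ of general points of $\PP^2$, and let $a$ be the least degree of a form in $J$. General points impose the expected number of conditions in every degree, so $\mathcal I_\Gamma(k)$ has no higher cohomology for $k\ge a$. Thus \eqref{graded.eqn} is an isomorphism for $M=J(a)$, and the last step of the proof above shows that $J$ is stably realizable. For a suitable number of points it is not a multiplier ideal, by the result of Lee described in \cite[Introduction]{LL}. So no property of $\OO$-modules that holds for all multiplier ideals in the rings $\OO[y_1,\dots,y_n]$, and that passes to summands, can rule out these ideals. \qed
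\end{example}

\begin{example}\textbf{(Orders of vanishing of syzygies).}
Suppose that the entries of the matrices $u_1,\dots,u_p$ in the minimal resolution of a multiplier ideal vanish to orders at least $e_1,\dots,e_p$, and that $u_p\ne0$. By \cite[Variant 2.4]{LL} one has $e_1+\dots+e_p\le d-1$, and the sharpness of this inequality is left open there. Among stably realizable modules, every sequence of positive integers satisfying it occurs. In fact by \cite{EFW} there is a graded module of finite length with a pure resolution whose last $p$ matrices have entries of degrees $e_1,\dots,e_p$. After a shift, its $(d-p)^{\text{th}}$ syzygy module satisfies Proposition \ref{graded.prop}(c). \qed
\end{example}

We next write out Theorem \ref{ThmA} in two cases.

\begin{example}\textbf{(Complete intersections).}
Let $f_1,\dots,f_r\in\frakm$ be a regular sequence, and take $R\bull$ to be minimal. Every comparison map $\alpha$ is then an isomorphism, so the criterion reads $\MI{J^{r-1}}=\OO$. When this holds, exactness of the Skoda complex \cite[Theorem 9.6.36]{PAG} gives $\MI{J^r}=J\cdot\MI{J^{r-1}}=J$. So a stably realizable complete intersection is itself a multiplier ideal. \qed
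\end{example}

\begin{example}\textbf{(Cohen--Macaulay ideals of codimension two).}
Let $J$ have codimension two and be generated by the maximal minors of an $r\times(r-1)$ matrix $u$. If $\alpha_0$ is the identity, then the entries of $\alpha_1$ are, up to sign, the minors of $u$ of size $r-2$. Another choice of $\alpha_0$ changes them by elements of $J\subseteq\MI{J}$. Hence $J$ is stably realizable if and only if
\[ I_{r-2}(u)\ \subseteq\ \MI{J}. \]
For integrally closed $J$ and $d=2$, Huneke and Swanson \cite{HS} showed that these two ideals are equal. \qed
\end{example}

Our last example shows that Corollary \ref{CorC}(a) is not a consequence of integral closure.

\begin{example}\textbf{(Radical ideals of large projective dimension).}\label{radical.ex}
Let $S/I$ be the homogeneous coordinate ring of a projectively normal abelian variety of dimension $n\ge2$ and codimension $c$. It has depth two, and its canonical module is free of rank one. Let $\fra$ be generated by $c$ general forms of large degree in $I$. Then $\fra$ is radical, and hence so is the linked ideal $J=(\fra:I)$. As $J/\fra$ is the canonical module of $S/I$, there is an exact sequence
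\[ 0\lra S/I\lra S/\fra\lra S/J\lra0, \]
ignoring the grading. The middle term is Cohen--Macaulay of dimension $n+1\ge3$, so $S/J$ has depth one. Thus $J$ has $c+1$ generators, while $\pd(S/J)=c+n$. \qed
\end{example}

\end{document}
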